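\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the quantitative magnetic Hardy inequality]{A short proof of the quantitative Hardy inequality for magnetic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hardy inequality of Fanelli and Kova\v{r}\'{\i}k for the two-dimensional Pauli operator, under the same hypotheses and with a larger weight. The proof compares the magnetic field with a field of equal flux carried by a circle. It needs no criterion for weighted one-dimensional inequalities and no distinction between angular momenta. Integer fluxes, radial fields and magnetic Schr\"odinger operators are also covered.
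\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

Laptev and Weidl \cite{lw} discovered that the magnetic Laplacian $(i\nabla+A)^2$ in the plane can satisfy a Hardy inequality, although the free Laplacian does not. The behavior of the weight at infinity is governed by the normalized flux of the field $B=\nabla\times A$ and by its distance from the integers,
\begin{equation}\label{flux}
\alpha=\frac1{2\pi}\int_{\R^2}B\,dx,\qquad \mu_\alpha=\min_{m\in\Z}|m-\alpha| .
\end{equation}
For the Aharonov--Bohm field the weight is $\mu_\alpha^2|x|^{-2}$, and it comes entirely from the angular part of the operator. See \cite{kr} for recent results and further references.

The Pauli operator
\begin{equation}\label{pauli}
P(A)=\begin{pmatrix}H_+(A)&0\\0&H_-(A)\end{pmatrix},\qquad H_\pm(A)=(i\nabla+A)^2\pm B,
\end{equation}
contains an additional potential which may change sign. Nevertheless, if $\alpha\neq0$, one of its two components is subcritical; see \cite{weidl}. Fanelli and Kova\v{r}\'{\i}k made this quantitative. Their main theorem \cite[Thm.~2.2]{fk} states that for $0<\alpha\notin\Z$ and every $\rho>0$,
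\begin{equation}\label{fk-ineq}
H_+(A)\ \geq\ \mu_\alpha^2\,\frac{\beta(B;\rho)}{\rho^2+|x|^2}\,,
\end{equation}
where $\beta(B;\rho)$ is the explicit constant recalled in \eqref{beta} below.

The proof in \cite{fk} starts from the Aharonov--Casher factorization \cite{ac} and replaces the weight appearing there by a radial one. It then treats the angular momenta $m<0$, $m=0$, $0<m<\alpha$ and $m>\alpha$ separately, estimating in each case the suprema in Muckenhoupt's criterion \cite{muck}. Related lower bounds were obtained later by Frank and Kova\v{r}\'{\i}k \cite[Prop.~2.1]{frk} and by Baur and Kova\v{r}\'{\i}k \cite[proof of Prop.~3.1]{bk}. These authors handle one sign of $m$ by an integration by parts, and use Muckenhoupt's criterion for the other.

Our purpose is to show that this one-dimensional analysis can be dispensed with. We keep the first step of \cite{fk}, and then use the factorization a second time, in the opposite direction. This produces the Pauli form of a \emph{positive} field of flux $\alpha$ carried by the circle $|x|=\rho$. Outside the circle, the angular bound of Laptev and Weidl gives the weight $\mu_\alpha^2|x|^{-2}$. Inside, the divergence theorem turns the positive term on the circle into a constant weight. Adding the two bounds proves \eqref{fk-ineq}, with $\max\{\rho^2,|x|^2\}$ in place of $\rho^2+|x|^2$.

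The individual tools are known, and our contribution is their combination. The field on a circle is a familiar regularization of the Aharonov--Bohm field \cite{hagen}. It is one of the measure-valued fields studied in \cite{ev}, and it appears, with its scalar potential, as an example in \cite[Sec.~1.2]{frk}. The estimate inside the circle is a standard Poincar\'e inequality with a boundary term.

Inequality \eqref{fk-ineq} is proved in Theorem \ref{thm-main}. The rest of Section \ref{sec-pauli} is not needed for it, and shows that the same elementary estimates improve three other results of \cite{fk}. These concern integer fluxes (Theorem \ref{thm-integer}), radial fields (Proposition \ref{prop-radial}) and magnetic Schr\"odinger operators (Corollary \ref{cor-schr}). Appendix \ref{sec-app} verifies the standard properties of the logarithmic potential which enter the definition of $\beta(B;\rho)$.

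%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Hardy inequalities for the Pauli operator}\label{sec-pauli}

Our hypotheses are those of \cite{fk}.

\begin{assumption}\label{ass}
The field $B:\R^2\to\R$ belongs to $L^p_{\rm loc}(\R^2)$ for some $p>2$, and $B(x)=\mathcal O(|x|^{-\tau})$ as $|x|\to\infty$ for some $\tau>2$. The potential $A\in L^\infty(\R^2;\R^2)$ satisfies $\nabla\times A=B$ in the sense of distributions.
\end{assumption}

The quadratic forms of $H_\pm(A)$ are
$$
Q_\pm[u]=\int_{\R^2}\big(|(i\nabla+A)u|^2\pm B|u|^2\big)\,dx,\qquad u\in H^1(\R^2).
$$
Since $B\in L^p(\R^2)$, they are continuous on $H^1(\R^2)$ by the Sobolev embedding. We denote polar coordinates by $(r,\theta)$ and set, for $\rho>0$,
$$
h(x)=-\frac1{2\pi}\int_{\R^2}B(y)\log|x-y|\,dy,\qquad h_\rho(x)=-\alpha\log\max\{1,r/\rho\}.
$$
The function $h$ is Lipschitz, $-\Delta h=B$, and $h-h_\rho$ is bounded; see Appendix \ref{sec-app}. Hence the numbers
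\begin{equation}\label{beta}
k=\inf_{\R^2}e^{h_\rho-h},\qquad K=\sup_{\R^2}e^{h_\rho-h},\qquad \beta(B;\rho)=\frac{k^2}{K^2}
\end{equation}
are positive and finite. Both constants $\beta_\pm(B;\rho)$ of \cite{fk} are equal to $\beta(B;\rho)$.

For a real function $\psi$ we write $A_\psi=(\partial_2\psi,-\partial_1\psi)$. We use the Aharonov--Casher factorization in the following form.

\begin{lemma}\label{lem-ac}
Let $\psi$ and $w$ be Lipschitz functions on $\R^2$, with $\psi$ real and $w$ of compact support. Then
\begin{equation}\label{ac}
\int_{\R^2}e^{-2\psi}\,|(\partial_1-i\partial_2)(e^\psi w)|^2\,dx=\int_{\R^2}\big(|(i\nabla+A_\psi)w|^2+\nabla\psi\cdot\nabla|w|^2\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Put $(p_1,p_2)=(i\nabla+A_\psi)w$. The integrand on the left equals
$$
|p_1-ip_2|^2=|p_1|^2+|p_2|^2+\nabla\psi\cdot\nabla|w|^2+2\im(\partial_1\overline w\,\partial_2w).
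$$
The last term has integral zero, because $\int\partial_1\overline w\,\partial_2w\,dx=\int\xi_1\xi_2|\widehat w|^2\,d\xi$ is real.
\end{proof}

We begin with non-integer flux. The next statement contains \eqref{fk-ineq}.

\begin{theorem}\label{thm-main}
Let Assumption \ref{ass} hold, and let $0<\alpha\notin\Z$. Then for all $u\in H^1(\R^2)$ and all $\rho>0$,
\begin{equation}\label{main}
Q_+[u]\ \geq\ \mu_\alpha^2\,\beta(B;\rho)\int_{\R^2}\frac{|u|^2}{\max\{\rho^2,|x|^2\}}\,dx .
\end{equation}
\end{theorem}

\begin{proof}
The field $A-A_h$ is bounded and curl-free, so it is the gradient of a real Lipschitz function $\gamma$. Replacing $u$ by $e^{-i\gamma}u$, we may take $A=A_h$. By density we may then take $u\in C_0^\infty(\R^2)$.

Define the compactly supported Lipschitz function $w$ by $e^{h_\rho}w=e^hu$, and let
$$
T=\int_0^{2\pi}|w(\rho,\theta)|^2\,d\theta .
$$
We apply \eqref{ac} to the pairs $(h,u)$ and $(h_\rho,w)$. For the first pair the right side is $Q_+[u]$, since $-\Delta h=B$. For the second, $A_{h_\rho}=\alpha\mathbf 1_{\{r>\rho\}}\,r^{-2}(-x_2,x_1)$ and
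$$
\int_{\R^2}\nabla h_\rho\cdot\nabla|w|^2\,dx=-\alpha\int_0^{2\pi}\!\!\int_\rho^\infty\partial_r|w|^2\,dr\,d\theta=\alpha T .
$$
The two left sides differ only in their weights, and $e^{-2h}\geq k^2e^{-2h_\rho}$. Therefore
\begin{equation}\label{comparison}
k^{-2}\,Q_+[u]\ \geq\ \int_{\R^2}\Big(|\partial_rw|^2+\frac{|(i\partial_\theta+\alpha\mathbf 1_{\{r>\rho\}})w|^2}{r^2}\Big)\,dx+\alpha T .
\end{equation}

Since $(i\partial_\theta+\alpha)e^{im\theta}=(\alpha-m)e^{im\theta}$, Parseval's identity on each circle gives
\begin{equation}\label{outside}
\int_{r>\rho}\frac{|(i\partial_\theta+\alpha)w|^2}{r^2}\,dx\ \geq\ \mu_\alpha^2\int_{r>\rho}\frac{|w|^2}{r^2}\,dx .
\end{equation}
For $r<\rho$ we have $\operatorname{div}(x|w|^2)=2|w|^2+2r\re(\overline w\,\partial_rw)\geq|w|^2-\rho^2|\partial_rw|^2$. The integral of this divergence over the disc is $\rho^2T$, so
\begin{equation}\label{inside}
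\int_{r<\rho}|\partial_rw|^2\,dx+T\ \geq\ \int_{r<\rho}\frac{|w|^2}{\rho^2}\,dx .
\end{equation}
Multiply \eqref{inside} by $\mu_\alpha^2$ and add \eqref{outside}. As $\mu_\alpha^2\leq\min\{1,\alpha\}$, it follows from \eqref{comparison} that
$$
k^{-2}\,Q_+[u]\ \geq\ \mu_\alpha^2\int_{\R^2}\frac{|w|^2}{\max\{\rho^2,r^2\}}\,dx .
$$
Since $|w|\geq|u|/K$, this proves \eqref{main}.
\end{proof}

\begin{remark}
The simplification comes from working with $w$ rather than with the function $v=e^hu$ used in \cite{fk}. If one expands the square in terms of the Fourier coefficients $v_m$ of $v$, the cross term has the sign of $-m$, and so it is unfavorable for all $m>0$. In terms of $w$ the cross term is $\alpha T$, which is non-negative whatever the angular momentum.
\end{remark}

For integer flux the bound \eqref{outside} gives nothing. We replace it by a logarithmic Hardy inequality, proved by the usual completion of a square; compare \cite[Sec.~2]{kr}.

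\begin{theorem}\label{thm-integer}
Let Assumption \ref{ass} hold, and let $0\leq\alpha\in\Z$. Then for all $u\in H^1(\R^2)$ and all $\rho>0$,
\begin{equation}\label{integer}
Q_+[u]\ \geq\ \frac{\alpha^2}{4\alpha^2+2}\ \beta(B;\rho)\int_{\R^2}\frac{|u|^2}{\rho^2+|x|^2\big(1+\log^2(|x|/\rho)\big)}\,dx .
\end{equation}
\end{theorem}

This contains \cite[Thm.~2.4]{fk}, where the first factor is $\alpha/(4\alpha+\pi)$.

\begin{proof}
We keep the reductions and the notation of the previous proof. Inequalities \eqref{comparison} and \eqref{inside} were derived without any condition on $\alpha$, and the first of them settles the case $\alpha=0$. For $\alpha\geq1$ put $c=\alpha-\frac14$ and $\ell(r)=c^{-1}+2\log(r/\rho)$. An integration by parts in $r$ gives
$$
0\leq\int_{r>\rho}\Big|\partial_rw-\frac{w}{r\ell}\Big|^2dx=\int_{r>\rho}|\partial_rw|^2\,dx+c\,T-\int_{r>\rho}\frac{|w|^2}{r^2\ell^2}\,dx .
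$$
We add one quarter of \eqref{inside} and use \eqref{comparison} to obtain
$$
k^{-2}\,Q_+[u]\ \geq\ \int_{r<\rho}\frac{|w|^2}{4\rho^2}\,dx+\int_{r>\rho}\frac{|w|^2}{r^2\ell^2}\,dx .
$$
By the Cauchy--Schwarz inequality and $c\geq3\alpha/4$, we have $\ell^2\leq(4+2\alpha^{-2})\big(1+\log^2(r/\rho)\big)$. Together with $|w|\geq|u|/K$ this proves \eqref{integer}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\bf Non-negative radial fields}

For non-negative radial fields of compact support, the factor $\beta$ is computed in \cite[Sec.~2.1]{fk}. For such fields no comparison is needed, and the factor can be removed.

\begin{proposition}\label{prop-radial}
Let Assumption \ref{ass} hold with $B(x)=b(|x|)\geq0$, where $b$ vanishes outside $[0,R]$ for some $R>0$. Then
\begin{equation}\label{radial}
Q_+[u]\ \geq\ \mu_\alpha^2\int_{\R^2}\frac{|u|^2}{\max\{R^2,|x|^2\}}\,dx\qquad\forall\,u\in H^1(\R^2),
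\end{equation}
and the constant $\mu_\alpha^2$ is optimal for each such field.
\end{proposition}

\begin{proof}
Let $\Phi(r)=\int_0^rb(t)\,t\,dt$ and $\nu(r)=\operatorname{dist}(\Phi(r),\Z)$. By H\"older's inequality $\Phi(r)/r$ is bounded, so we may take $A=\Phi(r)\,r^{-2}(-x_2,x_1)$ and $u\in C_0^\infty(\R^2)$. As in \eqref{outside},
\begin{equation}\label{radial-1}
Q_+[u]\ \geq\ \int_{\R^2}\Big(|\partial_ru|^2+\Big(\frac{\nu^2}{r^2}+b\Big)|u|^2\Big)\,dx .
\end{equation}
For $r\geq R$ we have $\nu=\mu_\alpha$, which gives the required weight there. The function $\varphi=\nu-\mu_\alpha r^2/R^2$ is absolutely continuous on $[0,R]$ and vanishes at both ends. Hence
$$
0\leq\int_{r<R}\Big|\partial_ru-\frac\varphi r\,u\Big|^2dx=\int_{r<R}\Big(|\partial_ru|^2+\Big(\frac{\varphi^2}{r^2}+\frac{\varphi'}r\Big)|u|^2\Big)\,dx .
$$
Since $\nu\geq0$ and $\nu'\leq rb$ almost everywhere, for $r<R$ we have
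$$
\frac{\varphi^2}{r^2}+\frac{\varphi'}r\ \leq\ \frac{\nu^2}{r^2}+b+\frac{\mu_\alpha^2-2\mu_\alpha}{R^2}\ \leq\ \frac{\nu^2}{r^2}+b-\frac{\mu_\alpha^2}{R^2}\,.
$$
So the disc contributes at least $\mu_\alpha^2R^{-2}\int_{r<R}|u|^2\,dx$ to \eqref{radial-1}, and \eqref{radial} follows.

For the optimality, choose $m\in\Z$ with $|m-\alpha|=\mu_\alpha$ and $\eta\in C_0^\infty(0,1)$ with $\|\eta\|_2=1$. The functions $u_n=e^{im\theta}\eta\big(n^{-1}\log(r/R)\big)$ are supported in $\{r>R\}$ and satisfy
$$
Q_+[u_n]=2\pi\big(n\mu_\alpha^2+n^{-1}\|\eta'\|_2^2\big),\qquad \int_{\R^2}\frac{|u_n|^2}{r^2}\,dx=2\pi n .
$$
The quotient tends to $\mu_\alpha^2$ as $n\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\bf Negative flux and magnetic Schr\"odinger operators}

We collect the weights of Theorems \ref{thm-main} and \ref{thm-integer} in the function
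$$
W_\rho(x)=\beta(B;\rho)\left\{\begin{array}{ll}
\displaystyle\frac{\mu_\alpha^2}{\max\{\rho^2,|x|^2\}}&\text{if }\alpha\notin\Z,\\[14pt]
\displaystyle\frac{\alpha^2}{4\alpha^2+2}\ \frac1{\rho^2+|x|^2\big(1+\log^2(|x|/\rho)\big)}&\text{if }\alpha\in\Z .
\end{array}\right.
$$
The passage from the Pauli operator to the magnetic Laplacian in the next statement is taken from \cite[Sec.~2.2]{fk}.

\begin{corollary}\label{cor-schr}
Let Assumption \ref{ass} hold with $\alpha\neq0$, and let $\sigma$ be the sign of $\alpha$. Then for all $u\in H^1(\R^2)$ and all $\rho>0$,
$$
Q_\sigma[u]\geq\int_{\R^2}W_\rho\,|u|^2\,dx,\qquad Q_{-\sigma}[u]\geq0,\qquad \int_{\R^2}|(i\nabla+A)u|^2\,dx\geq\frac12\int_{\R^2}W_\rho\,|u|^2\,dx .
$$
\end{corollary}

\begin{proof}
The substitution $(A,B,u)\mapsto(-A,-B,\overline u)$ exchanges $Q_+$ and $Q_-$. It changes the signs of $\alpha$, $h$ and $h_\rho$, so it replaces $(k,K)$ by $(1/K,1/k)$ and preserves $W_\rho$. The first inequality thus follows from Theorems \ref{thm-main} and \ref{thm-integer}. The second follows in the same way from Lemma \ref{lem-ac}, which shows that $Q_+\geq0$ for every flux. The third is half the sum of the first two.
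\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{\bf The logarithmic potential}\label{sec-app}

By Assumption \ref{ass}, $B\in L^p(\R^2)$ and $B\log(2+|\cdot|)\in L^1(\R^2)$. So $h$ is well defined and continuous. Since $-\frac1{2\pi}\log|x|$ is the fundamental solution of $-\Delta$, we have $-\Delta h=B$ and $2\pi|\nabla h|\leq|B|*|x|^{-1}$. This convolution is bounded, because $|x|^{-1}\in L^{p/(p-1)}+L^\infty$ and $B\in L^p\cap L^1$. Thus $h$ is Lipschitz.

It remains to bound $h-h_\rho$ for large $|x|$, where
$$
h(x)-h_\rho(x)=-\alpha\log\rho-\frac1{2\pi}\int_{\R^2}B(y)\log\frac{|x-y|}{|x|}\,dy .
$$
If $|x|\geq1$ and $|x-y|\geq|x|/2$, the logarithm in the integral has modulus at most $\log(2+|y|)$, so this region gives a bounded contribution. If $|x-y|<|x|/2$, then $B(y)=\mathcal O(|x|^{-\tau})$, and by scaling this region contributes $\mathcal O(|x|^{2-\tau})$. Hence $h-h_\rho$ is bounded.

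%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
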